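\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title[$S$-Packing Colorability of the Square Grid is Undecidable]{$S$-Packing Colorability\\ of the Infinite Square Grid is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given positive integers $S=(s_1,\dots,s_m)$, an $S$-packing coloring of a graph uses the colors $1,\dots,m$ and keeps vertices of color $i$ at distance greater than $s_i$ from each other. For the infinite square grid, the sequences $(1,2,\dots,m)$ were settled after twenty years by a pair of computer searches, one for a periodic coloring and one for a finite obstruction. We prove that no algorithm settles all sequences: whether the square grid has an $S$-packing coloring is undecidable. We also obtain sequences for which the grid is colorable but no coloring is periodic. Both phenomena occur arbitrarily close to the elementary volume bound, and neither occurs at the bound itself. The proof combines perfect Lee codes with a stability argument to make a list of distances simulate any set of Wang tiles. It uses no computer calculations.
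\end{abstract}
\maketitle

\section{Introduction}

Packing colorings were introduced by Goddard et al.~\cite{GHHHR} as a model of frequency assignment in which every frequency has its own reuse distance. They now have a large literature~\cite{survey}, whose best-known testing ground is the infinite square grid $\Z^2$. We work with the general form of the notion.

\begin{definition}
Let $S=(s_1,\dots,s_m)$ be a nondecreasing sequence of positive integers. An $S$-packing coloring of a graph gives each vertex a color in $\{1,\dots,m\}$, so that distinct vertices of color $i$ are at distance greater than $s_i$. For an infinite sequence $S$, the $S$-packing chromatic number $\chi_S$ is the length of the shortest prefix of $S$ that admits a coloring.
\end{definition}

For $S=(1,2,3,\dots)$, Martin et al.~\cite{Martin} found a periodic coloring of $\Z^2$ with $15$ colors, and Subercaseaux and Heule~\cite{SH} ruled out $14$ colors by a SAT computation on a finite disk. Many other sequences were studied by Goddard and Xu~\cite{GX14} and by Gastineau, Kheddouci and Togni~\cite{GKT}. The basic obstruction is lack of volume.

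\begin{definition}
Let $A(d)=d^2$ for even $d$ and $A(d)=d^2+1$ for odd $d$. The capacity of $S$ is $\capa(S)=\sum_{i} 2/A(s_i+1)$. Its $i$-th term is the largest density that color $i$ can have in $\Z^2$.
\end{definition}

\begin{example}
The sequence $(2,2,2,2)$ has capacity $4/5$, so it does not color $\Z^2$. The sequence $(2,2,2,2,2)$ has capacity $1$, and $(x,y)\mapsto x+2y \bmod 5$ is a coloring. The sequence $(1,2,\dots,14)$ has capacity greater than $1$ and still admits no coloring~\cite{SH}.
\end{example}

By compactness, if $\Z^2$ has no $S$-packing coloring then some finite disk has none. Thus the method of~\cite{Martin,SH} would settle every sequence, given enough time, if colorings could always be chosen \emph{periodic}, meaning invariant under a finite-index group of translations. This observation goes back to Wang~\cite{Wang}. Martin et al.\ asked about periodicity for the standard sequence, as the first of three questions illustrating how little theory was available~\cite[Section 1]{Martin}. For that sequence the answer turned out to be positive once the value $15$ was known. We show that it is negative in general, and that no other method can settle every sequence either.

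\begin{theorem}\label{thm:main}
There is no algorithm that, given $S$, decides whether $\Z^2$ has an $S$-packing coloring. More precisely, from a finite set $T$ of Wang tiles and a rational $\varepsilon>0$ one can compute a sequence $S$ with $\capa(S)<1+\varepsilon$ such that
\begin{enumerate}
\item $\Z^2$ has an $S$-packing coloring if and only if $T$ tiles the plane;
\item $\Z^2$ has a periodic $S$-packing coloring if and only if $T$ tiles the plane periodically.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item For some $S$, the grid has $S$-packing colorings, but none of them is invariant under a nonzero translation.
\item The number $\chi_S(\Z^2)$ is not computable from an eventually constant sequence $S$.
\item For sequences $S$ that do not color $\Z^2$, the radius of the smallest uncolorable disk is not bounded by any computable function of $S$.
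\item For every sound, computably axiomatized theory there is a sequence $S$ that colors $\Z^2$, although the theory does not prove that it does.
\end{enumerate}
\end{corollary}

The bound on the capacity in Theorem~\ref{thm:main} is best possible.

\begin{theorem}\label{thm:threshold}
If $\capa(S)\le1$ and $\Z^2$ has an $S$-packing coloring, then $\capa(S)=1$ and there is a periodic one. Hence colorability is decidable for sequences of capacity at most $1$.
\end{theorem}

Table~\ref{tab:history} summarizes the closest earlier work. On the infinite path the problem is also called \emph{pinwheel covering}. There it has finitely many states, so it is decidable and periodic colorings suffice. Kleinberg and Mishra~\cite{KM} proved it NP-hard, and Fotakis et al.~\cite{Fotakis} proved that its dual, pinwheel scheduling, is PSPACE-complete. To our knowledge, neither undecidability nor forced aperiodicity was known for $S$-packing colorings of the grid.

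\begin{table}[ht]
\centering
\caption{Deciding $S$-packing colorability.}\label{tab:history}
\small
\begin{tabular}{llll}
\toprule
Year & Citation & Graph and sequence & Result\\ \midrule
2008 & Goddard et al.~\cite{GHHHR} & finite graphs, $(1,2,3,4)$ & NP-complete\\
2010 & Fiala and Golovach~\cite{FG} & finite trees, $(1,\dots,m)$ & NP-complete\\
2017 & Martin et al.~\cite{Martin} & $\Z^2$, $(1,\dots,15)$ & colorable\\
2023 & Subercaseaux and Heule~\cite{SH} & $\Z^2$, $(1,\dots,14)$ & not colorable\\
2026 & Kleinberg and Mishra~\cite{KM} & $\Z$, arbitrary $S$ & NP-hard\\
2026 & \textbf{This article} & $\Z^2$, arbitrary $S$ & undecidable\\
\bottomrule
\end{tabular}
\end{table}

Undecidability results for tilings, from Berger~\cite{Berger} to Greenfeld and Tao~\cite{GT}, store a program in matching rules or in the shapes of the tiles. Neither is available here. The graph is fixed, every constraint is a ball, and two colors interact only in that they cannot share a vertex. Most of the article is therefore spent on forcing a prescribed geometric pattern by a choice of radii alone.

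\section{Background}\label{sec:background}

\subsection{\bf Coordinates.}
We rotate the grid by $(x,y)\mapsto(x+y,y-x)$. Its vertex set becomes
\[
V=\{(x,y)\in\Z^2 : x\equiv y \pmod 2\},
\]
and graph distance is given by the norm $\|(x,y)\|=\max(|x|,|y|)$. From now on we color $V$, and $\Z^2$ denotes the ambient lattice. A color with parameter $s$ has \emph{separation} $d=s+1$: its points are at distance at least $d$ from each other. We specify $S$ by listing the separations of its colors. The coordinates of a vector $v$ are $v_x$ and $v_y$.

\subsection{\bf Perfect Colors.}
Consider a color with separation $d\ge2$. If $d$ is even, the $d\times d$ squares centered at its points have disjoint interiors, and a \emph{gap} is a unit lattice square that they do not cover. If $d$ is odd, the balls of radius $(d-1)/2$ in $V$ centered at its points are disjoint. Each has $(d^2+1)/2$ vertices, and a \emph{gap} is a vertex that they do not cover. In both cases, if a box of side $\omega$ contains $\nu$ points and $\gamma$ gaps of the color, then
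\begin{equation}\label{eq:volume}
\nu\le\frac{\omega^2-\gamma}{A(d)}+O(\omega).
\end{equation}
A color is \emph{perfect} if it has no gaps. For odd $d$ of either sign, let
\[
\Lambda(d)=\{(x,y)\in\Z^2 : x\equiv dy \pmod{d^2+1}\}\subseteq V .
\]
This lattice is generated by $(d,1)$ and $(-1,d)$. It is the perfect Lee code of Golomb and Welch~\cite{GW}. The next lemma is folklore, and we prove it in Appendix~\ref{app:perfect}.

\begin{lemma}\label{lem:perfect}
\leavevmode
\begin{enumerate}
\item The perfect color classes of odd separation $d\ge3$ are exactly the cosets of $\Lambda(d)$ and $\Lambda(-d)$ in $V$.
\item A tiling of the plane by translates of an axis-parallel square consists of complete horizontal rows or of complete vertical columns.
\end{enumerate}
\end{lemma}

We call these rows or columns the \emph{lines} of the tiling, fixing either choice if both apply. Consecutive lines may be shifted relative to each other.

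\subsection{\bf Wang Tiles.}
A Wang tile $i$ is a unit square with labels $\mathsf e_i,\mathsf w_i,\mathsf n_i,\mathsf s_i$ on its east, west, north and south sides. A tiling places translates of the tiles edge to edge so that touching sides have equal labels. The only external result we need is the following.

\begin{theorem}[Berger~\cite{Berger}]\label{thm:berger}
It is undecidable whether a finite set of Wang tiles tiles the plane. Some finite set tiles the plane, but not periodically.
\end{theorem}

Fix a nonempty tile set $T$ and a rational $\varepsilon>0$. Repeating tiles if necessary, we assume that the tiles are $1,\dots,n$ and that all labels lie in $\{1,\dots,n\}$.

\section{The Reduction}\label{sec:reduction}

The sequence $S$ is built in five steps.
\begin{enumerate}
\item We translate $T$ into a periodic system of inequalities between adjacent sites. A color that is almost a tiling by large squares imposes inequalities of this kind on the small displacements of its points.
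\item We list the displacements that should be available. We call them \emph{slots}.
\item A \emph{frame} of perfect colors covers everything except one sparse \emph{hole} for each slot. Each hole has its own period. The frame does not control where the holes are.
\item A \emph{flexible} color selects holes through the divisors of its spacing. Flexible colors called \emph{testers} force the holes into position, and one \emph{main} color solves the inequalities.
\item \emph{Fillers} supply exactly the volume that is still missing, so that no color can afford to lose density.
\end{enumerate}

\subsection{From Wang Tiles to Inequalities}\label{sec:ineq}

This step is a periodic variant of \emph{Grid Tiling with $\le$}, which Marx and Sidiropoulos~\cite{MS} used to prove lower bounds for packing balls and cubes. Let
\[
D=4n+4,\qquad a=4D,\qquad k=a^2+1 .
\]
A \emph{site} is a pair $(s,t)\in\Z^2$, and its \emph{type} is $s+at\in\Z_k$. The sites of type $0$ form the lattice $\Pi$ generated by $(a,-1)$ and $(1,a)$. The \emph{horizontal wires} are the $\Pi$-translates of the four segments
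\[
[0,3D]\times\{0\},\quad [0,3D]\times\{3D\},\quad [3D,4D]\times\{D\},\quad [3D,4D]\times\{2D\}.
\]
The \emph{vertical wires} are the $\Pi$-translates of these four segments with their coordinates exchanged. The wires form square \emph{rings}, one for each element of $\Pi$. Each ring is joined to each of its four neighbors by two \emph{connectors}.

Each type $c$ has a set $O_c$ of \emph{options} $(x,y)$. By default these are all pairs of integers in $[-2n,2n]$, where $x$ must be even on horizontal wires and $y$ must be even on vertical wires. There are two exceptions. First, twelve sites on each ring have only the options in Table~\ref{tab:options}. Second, let $p$, $q$ and $c^*$ be the types of $(D,D)$, $(2D,2D)$ and $(D,2D)$. These sites lie inside a ring. We create two \emph{peaks} by requiring
\[
\begin{aligned}
y&=2n+2 \text{ at type } p, &\qquad y&=2n+1\text{ at type } p+a,\\
x&=2n+2 \text{ at type } q, & x&=2n+1\text{ at type } q+1,
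\end{aligned}
\]
with the other coordinate free in $[-2n,2n]$. The peaks will prevent the lines of the main color from shifting. The type $c^*$ keeps its default options and is reserved for a calibration argument.

\begin{table}[ht]
\centering
\caption{The special sites of a ring. Each has one option for every tile $i$.}\label{tab:options}
\small
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
\toprule
Site & Option & Site & Option & Site & Option\\ \midrule
$(0,0)$ & $(2i,-2i)$ & $(3D,D)$ & $(2\mathsf e_i,2i)$ & $(D,3D)$ & $(-2i,2\mathsf n_i)$\\
$(3D,0)$ & $(2i,2i)$ & $(3D,2D)$ & $(-2\mathsf e_i,2i)$ & $(2D,3D)$ & $(-2i,-2\mathsf n_i)$\\
$(3D,3D)$ & $(-2i,2i)$ & $(0,D+1)$ & $(2\mathsf w_i,-2i)$ & $(D-1,0)$ & $(2i,2\mathsf s_i)$\\
$(0,3D)$ & $(-2i,-2i)$ & $(0,2D+1)$ & $(-2\mathsf w_i,-2i)$ & $(2D-1,0)$ & $(2i,-2\mathsf s_i)$\\
\bottomrule
\end{tabular}
\end{table}

A \emph{solution} chooses an option at each site of type other than $c^*$, so that
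\begin{equation}\label{eq:ineq}
x(s+1,t)\ge x(s,t)-1,\qquad y(s,t+1)\ge y(s,t)-1
\end{equation}
whenever both sides are defined. A \emph{smooth solution} chooses an option at every site, satisfies~\eqref{eq:ineq}, and has the further property that at any two diagonally adjacent sites, the $x$-values or the $y$-values differ by at most $1$.

\begin{lemma}\label{lem:ineq}
A solution gives a tiling by $T$, and a tiling by $T$ gives a smooth solution. Both implications preserve periodicity.
\end{lemma}

\begin{proof}
In a solution, parity makes $x$ nondecreasing along horizontal wires and $y$ nondecreasing along vertical wires. So the index $i$ at the special sites never decreases as we go counterclockwise around a ring, and it is therefore constant on the ring. If a ring has index $i$ and its right neighbor has index $i'$, the two connectors give $\mathsf e_i\le\mathsf w_{i'}$ and $-\mathsf e_i\le-\mathsf w_{i'}$. The vertical labels match for the same reason. The indices thus form a tiling.

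Conversely, a tiling prescribes, through Table~\ref{tab:options}, a constant value of $x$ on each horizontal wire. Prescribe also $x=2n$ at each site of type $q+2$. These wires and single sites are at mutual distance at least $D-2\ge4n$, and the prescribed values $x_W$ lie in $[-2n,2n]$. Hence
\[
x(z)=\min\Bigl\{2n,\ \min_W\bigl(x_W+\operatorname{dist}(z,W)\bigr)\Bigr\}
\]
extends the prescribed values and is $1$-Lipschitz for $\|\cdot\|$. Define $y$ in the same way from the vertical wires and the sites of type $p+2a$. Now raise $x$ at types $q,q+1$ and $y$ at types $p,p+a$ to their required values. This preserves~\eqref{eq:ineq}. The two kinds of peak are far apart, so at any two diagonally adjacent sites one of the functions $x,y$ is unchanged. Both constructions commute with translations by $\Pi$.
\end{proof}

\subsection{Slots}

Let
\[
K=(4n+1)^2,\quad M=4K,\quad \sigma_0=3M/2,\quad u=12M(n+2),\quad w=2u .
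\]
Let $G=\{g\in V:\|g\|\le w\}$, and let $B=\{0,(\pm w,0),(0,\pm w)\}$ be the set of \emph{anchors}. The set $J\subseteq G\times\Z_k$ of \emph{slots} is the union of the following three families.
\begin{enumerate}
\item \emph{Main slots.} For each type $c$, enumerate $O_c$ as $(x_e,y_e)$ for $0\le e<K$, with repetitions if needed. The slot $(g,c)$ with $g=(u/2+Mx_e+2e,\ u/2+My_e)$ \emph{represents} the option $(x_e,y_e)$.
\item \emph{Auxiliary slots.} These are all $(g,c)$ with $g\in B\cup\{-u,0,u\}^2$ and $c\in\Z_k$.
\item \emph{Calibration slots.} These are all $(g,c^*)$ with $g\in G$.
\end{enumerate}
Each type has exactly $K$ main slots, and their vectors $g$ lie in $[u/3,2u/3]^2$. Since $0\le 2e<M/2$, main slots $(g,c)$ and $(g',c')$ that represent $(x,y)$ and $(x',y')$ satisfy
\begin{equation}\label{eq:scale}
g'_x\ge g_x-\sigma_0\iff x'\ge x-1,\qquad g'_y\ge g_y-\sigma_0\iff y'\ge y-1 .
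\end{equation}

\subsection{The Frame}

Let $h=k|J|$ and $\Delta=2wh$. Choose an odd $d_0>10k\Delta$ with $d_0\equiv-a\pmod k$. Then
\[
N_0:=d_0^2+1=kP
\]
for an even integer $P>10\Delta d_0$. In particular,
\begin{equation}\label{eq:small}
0<|x\pm d_0y|<P\qquad\text{for all }(x,y)\in\Z^2\text{ with }0<\|(x,y)\|\le2\Delta .
\end{equation}
For each slot $j$ in turn, choose a multiple $t_j\ge100k^2h$ of $N_0$ and of all earlier numbers $n_i$, and put
\[
d_j=d_0+N_0t_j,\qquad n_j=1+2d_0t_j+N_0t_j^2,\qquad N_j=d_j^2+1=N_0n_j .
\]
The numbers $n_j$ exceed $100k^2h$, are pairwise coprime, and are congruent to $1$ modulo $N_0$. The lattice $\Lambda(d_j)$ has index $n_j$ in $\Lambda(d_0)$. Let $L=N_0\prod_j n_j$. The \emph{frame colors} are:
\begin{enumerate}
\item $N_0/2-|J|$ colors of odd separation $d_0$;
\item for each slot $j$, $n_j-1$ colors of odd separation $d_j$;
\item for each slot $j$, $N_j-k$ colors of even separation $N_j$.
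\end{enumerate}
A \emph{perfect frame} is a placement of these colors on disjoint subsets of $V$ in which all of them are perfect. Coprime periods keep the slots apart, a device familiar from periodic scheduling~\cite{BBNS}.

\begin{lemma}\label{lem:frame}
For every perfect frame there is a sign $\kappa=\pm1$ with the following property. The uncolored vertices are partitioned into \emph{holes} $R_j$, $j\in J$, where $R_j$ is a union of $k$ cosets of $N_j\Z^2$. The function
\[
\lambda(x,y)=x-\kappa d_0y \bmod N_0
\]
is constant on each hole and takes different values on different holes. Moreover, every frame color is invariant under $L\Z^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:perfect}, a color of odd separation $d$ is a coset of $\Lambda(\pm d)$. Let $d,d'$ be two of the odd separations. The group $\Lambda(d)+\Lambda(-d')$ contains $(d,1)$, $(d+d',0)$, $(d^2+1,0)$ and $(d'^2+1,0)$. The greatest common divisor of $d+d'$, $d^2+1$ and $d'^2+1$ is $\gcd(2d,d^2+1)=2$ if $d=d'$, and $\gcd(2d_0,N_0)=2$ otherwise. So the group is $V$, and cosets of opposite signs intersect. All these colors therefore have the same sign $\kappa$. Write $\Lambda_0=\Lambda(\kappa d_0)=\ker\lambda$ and $\Lambda_j=\Lambda(\kappa d_j)$.

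The colors of separation $d_0$ leave $|J|$ cosets of $\Lambda_0$. For distinct slots $i,j$, coprimality gives $\Lambda_i+\Lambda_j=\Lambda_0$. Hence colors of separations $d_i$ and $d_j$ cannot lie in the same coset of $\Lambda_0$. Each slot $j$ thus has exactly one of the remaining cosets to itself, and its $n_j-1$ colors leave a single coset $C_j$ of $\Lambda_j$ in it.

Now consider a color of separation $N_j$. The points of one of its lines form a progression with step $(N_j,0)$ or $(0,N_j)$. This progression stays in one coset of $\Lambda_0$, and hence in one set $C_i$. It follows that $N_i\mid N_j$, so $i=j$. All points of the color agree modulo $N_j$ in the coordinate transverse to the lines. As they lie in $C_j$ and $d_j$ is a unit modulo $N_j$, they agree in the other coordinate too. So the color is one of the $N_j$ cosets of $N_j\Z^2$ in $C_j$, and $k$ such cosets remain uncolored.
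\end{proof}

There are thus finitely many perfect frames, and they can be listed. By compactness, there is a radius $\rho$ with the following property.
\begin{equation}\label{eq:local}
\parbox{0.85\textwidth}{\emph{If a valid placement of the frame colors has no gap within distance $\rho$ of $z\in\Z^2$, then it agrees with a perfect frame within distance $2L$ of $z$.}}
\end{equation}
Such a radius can be computed. Indeed, a candidate $\rho$ is checked by examining the finitely many placements within distance $\rho+3L$ of $z$, for $z=(0,0)$ and $z=(1,0)$.

\subsection{Flexible Colors}

A \emph{flexible color} is specified by a \emph{list} $\LL\subseteq J$ and a \emph{slack} $\sigma$ with $0\le\sigma\le2w$. We use the following ones.
\begin{enumerate}
\item A \emph{lattice tester} for each anchor $b$, with list $\{(b,c):c\in\Z_k\}$ and slack $0$.
\item A \emph{proximity tester} for each slot $(g,c)$ and each anchor $b\ne g$, with list $\{(g,c)\}\cup\{(b,c'):c'\ne c\}$ and slack $\|g-b\|$.
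\item An \emph{order tester} for each pair of types $(c,c')$ with $c'\notin\{c,\,c+1-a\}$. Its slack is $u$, and its list has one auxiliary slot of each type. The first coordinate of that slot's vector is $u$ at type $c$, $0$ at type $c+1$, and $-u$ elsewhere. The second coordinate is $u$ at type $c'$, $0$ at type $c'+a$, and $-u$ elsewhere.
\item The \emph{main color}, whose list consists of all main slots, with slack $\sigma_0$.
\item $K-1$ \emph{spare colors}, with the same list as the main color and slack $w$.
\end{enumerate}
Let $f$ be the number of flexible colors. Choose
\begin{equation}\label{eq:mu}
\mu\equiv1\pmod L,\qquad \mu>\max\{\rho,\ 5000f\Delta L^2,\ 8f/\varepsilon\}.
\end{equation}
A flexible color has \emph{spacing} $\ell=P\mu\prod_{j\in\LL}n_j$, and its separation is $\ell-\sigma$. Note that $\ell\equiv P\pmod{N_0}$, and that $\ell$ is coprime to $n_j$ when $j\notin\LL$.

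\subsection{The Intended Layout and the Fillers}\label{sec:layout}

We now describe where the colors are meant to go. For $j=(g,c)$ let
\[
R^\circ_j=g+Pn_j\cdot\{(s,t)\in\Z^2: s+at\equiv c\pmod k\}.
\]
This is a union of $k$ cosets of $N_j\Z^2$. It lies in one coset of $\Lambda(d_j)$, because $d_j\equiv-a\pmod k$. On $R_j^\circ$ we have $x-d_0y\equiv g_x-d_0g_y+Pc\pmod{N_0}$, and by~\eqref{eq:small} these values are distinct for distinct slots. Coloring the unused cosets of $\Lambda(d_0)$, then of each $\Lambda(d_j)$, and then of each $N_j\Z^2$, we obtain a perfect frame with holes $R^\circ_j$.

Give the testers distinct indices $i\in\{1,\dots,f\}$, and give the main and spare colors the index $0$. The \emph{reserved points} of a flexible color at the site $(s,t)$ are
\[
(iL,0)+\ell\cdot(s,t)+g\qquad\text{for all $g$ with }j=(g,\,s+at)\in\LL .
\]
Such a point lies in $R^\circ_j$, since $\ell/(Pn_j)\equiv1\pmod k$ and $N_j\mid L$. Its first coordinate is congruent to $g_x+iL$ modulo $\mu$, so different indices reserve different points. A tester has one reserved point at each site. The main and spare colors share $K$ reserved points at each site.

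The set of reserved points is invariant under $\mu L\Z^2$, because $k\ell$ divides $\mu L$. The unreserved points of the holes therefore form finitely many cosets of $\mu L\Z^2$. For each such coset we add a \emph{filler}, which is a color of separation $\mu L$.

This completes the definition of $S$, and every step is computable. Adding up densities in the layout gives
\begin{equation}\label{eq:budget}
\sum_{\text{frame colors and fillers}}\frac1{A(d)}+\sum_{\text{flexible colors}}\frac1{\ell^2}=\frac12 .
\end{equation}
Each flexible color has separation at least $\mu/2$, so $\capa(S)\le1+8f/\mu^2<1+\varepsilon$.

\section{Verification}\label{sec:verification}

Figure~\ref{fig:pipeline} shows the structure of the correctness proof. The first implication uses the intended layout. The others must handle an arbitrary coloring, which need not resemble that layout.

\begin{figure}[ht]
\small
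\[
\text{tiling}\xRightarrow{\ref{sec:complete}}\text{coloring}\xRightarrow{\ref{sec:stability}}\text{tight coloring}\xRightarrow{\ref{sec:geometry}}\text{holes in position}\xRightarrow{\ref{sec:decoding}}\text{tiling}
\]
\caption{The four parts of the proof and their subsections.}\label{fig:pipeline}
\end{figure}

\subsection{\bf Completeness Proof.}\label{sec:complete}

\begin{lemma}\label{lem:complete}
If $T$ tiles the plane, then $V$ has an $S$-packing coloring. If the tiling is periodic, the coloring can be chosen periodic.
\end{lemma}

\begin{proof}
Place the frame, the testers and the fillers as in Section~\ref{sec:layout}. Take a smooth solution from Lemma~\ref{lem:ineq}. At each site, give the main color the first reserved point that represents the chosen option. Give the other $K-1$ points to the spare colors in a fixed order. Every vertex is now colored, and only the separations of the flexible colors need checking.

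Points at sites that are not adjacent, even diagonally, are at distance at least $2\ell-2w\ge\ell$. For adjacent sites, it suffices that $g_x$ drops by at most $\sigma$ from the left site to the right one, or that $g_y$ drops by at most $\sigma$ from the lower site to the upper one. For the main color this follows from smoothness and~\eqref{eq:scale}. For lattice testers, proximity testers and spare colors, all vectors $g$ in the list are within $\sigma$ of each other.

For an order tester, horizontal and vertical pairs satisfy the condition by construction. A diagonal pair fails it only if its left site has type $c$ and its lower site has type $c'$. This requires $c'=c$ or $c'=c+1-a$, and both cases were excluded.
\end{proof}

\subsection{\bf Stability Proof.}\label{sec:stability}

We first show that slack gives a flexible color no extra density inside a perfect frame. Fix such a frame and a flexible color. The first coordinates of the points in holes form a $P$-periodic set $X\subseteq\Z$ with at most $h$ residues modulo $P$. Split $X$ into maximal chains in which consecutive elements differ by at most $\sigma$. Since $h\sigma\le\Delta<P$, a chain has at most $h$ elements. Let $r(x)$ be the least element in the chain of $x$. For $x,x'\in X$,
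\begin{equation}\label{eq:round}
\begin{gathered}
|r(x)-x|\le h\sigma\le\Delta,\qquad r(x+P)=r(x)+P,\\
x'\ge x+\ell-\sigma\ \Longrightarrow\ r(x')\ge r(x)+\ell .
\end{gathered}
\end{equation}
The last property holds because $x+\ell\in X$, and $x'$ either exceeds $x+\ell$ or belongs to its chain. Round second coordinates in the same way. The \emph{square} of a point $v$ of the color is the $\ell\times\ell$ square centered at the rounded point $r(v)$. By~\eqref{eq:round}, these squares have disjoint interiors.

\begin{definition}
An $S$-packing coloring is tight if its frame is perfect and, for each flexible color, there are roundings of the two coordinates that satisfy~\eqref{eq:round} and whose squares tile the plane.
\end{definition}

Tightness is preserved by translations of $V$ and by the eight symmetries of the square. The next proof is a Peierls-type argument~\cite{Peierls}: a gap in the frame costs more density than the flexible colors can gain near it.

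\begin{lemma}\label{lem:stability}
If $V$ has an $S$-packing coloring, then it has a tight one. If it has a periodic coloring, then it has a periodic tight one.
\end{lemma}

\begin{proof}
Fix a coloring and a flexible color. Call a point $v$ of this color \emph{good} if no frame color has a gap within distance $4\ell$ of $v$, and \emph{bad} otherwise. Two perfect frames that agree on a box of side $L$ are equal. So, by~\eqref{eq:local}, the frame colors agree with a single perfect frame within distance $3\ell$ of a good point. Give that point its square with respect to this frame. Give each bad point the square of side $\ell-4\Delta$ centered at it.

All these squares have disjoint interiors. For two good points within distance $2\ell$, the perfect frames coincide and~\eqref{eq:round} applies. More distant points cause no overlap. If one point is bad, use $(\ell/2+\Delta)+(\ell/2-2\Delta)\le\ell-\sigma$.

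Consider a box of side $\omega\to\infty$, and let $\Gamma$ be the total number of gaps of frame colors in it. Our color has separation at least $\ell/2$, so each gap makes at most $17^2$ of its points bad. A bad square has area at least $\ell^2-8\Delta\ell$. Let $U$ be the area of the box that the squares leave uncovered. The number $\nu$ of points of the color in the box then satisfies
\[
\nu\le\frac{\omega^2-U}{\ell^2}+\frac{8\cdot17^2\,\Delta}{\ell}\,\Gamma+O(\omega).
\]
Add these inequalities over all flexible colors, and add~\eqref{eq:volume} for all other colors. The box has $\omega^2/2+O(\omega)$ vertices, and $A(d)\le L^2$ for frame colors. Using~\eqref{eq:budget}, we get
\[
\Bigl(\frac1{L^2}-\frac{2312f\Delta}{\mu}\Bigr)\Gamma+\sum_{\text{flexible colors}}\frac{U}{\ell^2}\le O(\omega).
\]
The coefficient of $\Gamma$ is positive by~\eqref{eq:mu}. Hence the box contains only $O(\omega)$ frame gaps and uncovered unit squares, and there are arbitrarily large boxes that contain none. Translate these boxes to the origin by vectors of $V$, and take a convergent subsequence of the translated colorings. Gaps and squares are determined locally, so the limit is tight. If the original coloring is periodic, the limit is one of its finitely many translates.
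\end{proof}

\subsection{\bf Geometry Proof.}\label{sec:geometry}

Fix a tight coloring. The square of a point $v\in R_j$ \emph{has slot $j$}, and it is \emph{listed} if $j$ belongs to the list of its color. Two squares of one color are \emph{neighbors} if they share a boundary segment of positive length. On each side, a square has either one \emph{aligned} neighbor, or two neighbors that are aligned with each other. A \emph{run} consists of $k$ consecutive squares of a line.

\begin{lemma}\label{lem:reading}
Every flexible color has the following properties.
\begin{enumerate}
\item[(a)] If the square of $v'$ is a right neighbor of the square of $v$, then $v'_x\ge v_x+\ell-\sigma$. If it is an upper neighbor, then $v'_y\ge v_y+\ell-\sigma$.
\item[(b)] Squares whose centers differ by $(t\ell,0)$ or $(0,t\ell)$, with $0<t<k$, have different slots.
\item[(c)] Every line contains listed squares arbitrarily far in both directions. There are $k$ runs, one on each of $k$ consecutive lines, such that their squares and all neighbors of these squares are listed.
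\item[(d)] For a tester, each run in~(c) contains each slot of the list exactly once. Together, the points of these runs meet all $k^2$ cosets that make up the listed holes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a right neighbor, the rounded second coordinates differ by less than $\ell$. By~\eqref{eq:round}, $|v'_y-v_y|<\ell-\sigma$. The separation must therefore be attained in the first coordinate. Upper neighbors are symmetric.

(b) The two points differ by the given vector plus a vector of norm at most $2\Delta$. By~\eqref{eq:small}, their values of $\lambda$ differ by $tP$ or $\kappa atP$, plus an integer of absolute value less than $P$. Since $a$ is a unit modulo $k$, this is nonzero modulo $kP$.

(c) Suppose that two squares $t$ steps apart on a line have their points in the same coset of $N_j\Z^2$, where $j\notin\LL$. Rounding commutes with translations by $P\Z^2$, so $N_j\mid t\ell$, and hence $n_j\mid t$. The holes consist of $h$ cosets in total. With $n_*=\min_j n_j>100k^2h$, any $n_*$ consecutive squares of a line therefore include at most $h$ unlisted ones. This proves the first claim.

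Next take an open rectangle of length $(n_*-1)\ell$ along the lines and width $3k\ell$ across them. It meets at most $(3k+1)h$ unlisted squares. It contains at least $30kh$ disjoint open boxes of side $3k\ell$, and each square meets at most two of them. Some box thus meets only listed squares, and we choose the runs near its center.

(d) The list of a tester has $k$ slots, so the first claim follows from~(b). Centers on different runs differ, in the transverse coordinate, by $t\ell\not\equiv0\pmod{N_0}$. Hence the $k$ points with a given slot $j$ lie in $k$ different cosets of $N_j\Z^2$.
\end{proof}

The testers can only give upper bounds on distances between holes. The matching lower bounds come from the calibration slots, whose holes must occupy all of $G$.

\begin{lemma}\label{lem:offsets}
After a translation and a symmetry of the square, there are a permutation $\varphi$ of $\Z_k$ and \emph{offsets} $\delta_j\in G$ such that, for every slot $j=(g,c)$,
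\[
R_j\subseteq\delta_j+\{P\cdot(s,t): s+\kappa at\equiv\varphi(c)\pmod k\}.
\]
Moreover, $\delta_j=g$ for all main and auxiliary slots.
\end{lemma}

\begin{proof}
\emph{Step 1: for each anchor $b$, the holes $R_{(b,c)}$ lie in a single coset $z_b+P\Z^2$.}
The lattice tester of $b$ has slack $0$, so its rounding is the identity. The points of a run are congruent modulo $P\Z^2$, and by Lemma~\ref{lem:reading}(d) they meet all $k$ holes. Thus $\lambda\bmod P$ is constant on the union of these holes. Points on different runs agree modulo $P$ in the transverse coordinate. Since $d_0$ is a unit modulo $P$, they agree in both coordinates. The runs meet every coset in these holes, so the claim follows. We choose $z_b$ in one of the holes.

\emph{Step 2: for each slot $j=(g,c)$ and each anchor $b$, every $v\in R_j$ is within distance $\|g-b\|$ of a point $z\in z_b+P\Z^2$ with $\lambda(z)=\lambda(R_{(b,c)})$.}
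This is trivial if $g=b$. Otherwise consider the proximity tester of $j$ and $b$. The claim is invariant under $N_j\Z^2$, so by Lemma~\ref{lem:reading}(d) we may assume that $v$ belongs to one of the runs. Put $z=r(v)+z_b-r(z_b)$.

The other $k-1$ points of the run lie in $z_b+P\Z^2$, so each is displaced from its center by $z_b-r(z_b)$. Together with $z$, they form a progression in $z_b+P\Z^2$ with step $\ell$. On this progression $\lambda$ takes each of its $k$ values on $z_b+P\Z^2$ once. These are its values on the $k$ holes $R_{(b,c')}$. The other points account for all $c'\ne c$, so $\lambda(z)=\lambda(R_{(b,c)})$.

By Lemma~\ref{lem:reading}(b) and (c), the square of $v$ has on each side a listed neighbor whose slot is not $j$. The point of this neighbor lies in $z_b+P\Z^2$. On the right its first coordinate is $z_x+\ell$, and on the left it is $z_x-\ell$. Lemma~\ref{lem:reading}(a) now gives $|v_x-z_x|\le\sigma=\|g-b\|$. The second coordinate is treated in the same way.

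\emph{Step 3: offsets.}
Translate so that $z_0=0$, and define $\varphi$ by $\lambda(R_{(0,c)})=P\varphi(c)$. It is a permutation by Lemma~\ref{lem:frame}. Apply Step~2 with $b=0$. The vector $v-z$ lies in $G$, and $\lambda(v-z)$ depends only on $j$. By~\eqref{eq:small}, $\lambda$ is injective on $G$. So $\delta_j=v-z$ depends only on $j$, which gives the inclusion in the lemma. By Step~1, the offset of a slot $(b,c)$ with $b\in B$ does not depend on $c$, and we denote it by $\delta_b$. Since $P>4w$, Step~2 yields
\begin{equation}\label{eq:contract}
\|\delta_{(g,c)}-\delta_b\|\le\|g-b\|\qquad\text{for all }(g,c)\in J\text{ and }b\in B .
\end{equation}

\emph{Step 4: calibration.}
Let $\psi(g)=\delta_{(g,c^*)}$. Different holes have different values of $\lambda$, so $\psi$ is injective and hence permutes $G$. It does not increase norms, by~\eqref{eq:contract}, and so it preserves them. For an anchor $b\ne0$, the point $\psi(b)=\delta_b$ therefore lies on a side of $G$.

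For a boundary point $g$, let $H(g)$ be the set of points of $G$ within distance $w$ of $g$. If $g$ is not the midpoint of its side, then $H(g)$ is a proper subset of the corresponding set for the midpoint. On the other hand, \eqref{eq:contract} gives $\psi(H(b))\subseteq H(\psi(b))$. So $\psi$ permutes the four midpoints. By~\eqref{eq:contract} again, it maps adjacent midpoints to adjacent midpoints. Thus $\psi$ agrees on $B$ with a symmetry of the square. Apply the inverse symmetry to the coloring. This may change $\kappa$ and $\varphi$, and afterwards $\delta_b=b$ for every anchor.

Finally, main and auxiliary slots $j=(g,c)$ satisfy $|g_x|+|g_y|\le w$, so that $\|g-(\pm w,0)\|=w\mp g_x$. Applying~\eqref{eq:contract} to these two anchors gives $g_x\le(\delta_j)_x\le g_x$. The anchors $(0,\pm w)$ give $(\delta_j)_y=g_y$.
\end{proof}

A square with slot $j=(g,c)$ now has a \emph{type} $c$ and an \emph{offset} $\delta_j$. Its point minus its offset lies in $P\Z^2$, within distance $\Delta+w<P/2$ of its center. This has two consequences.
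\begin{itemize}
\item Passing to a right neighbor lowers the first coordinate of the offset by at most $\sigma$. Passing to an upper neighbor lowers the second coordinate by at most $\sigma$. This is Lemma~\ref{lem:reading}(a).
\item Passing to an aligned right neighbor adds $1$ to $\varphi(c)$. Passing to an aligned upper neighbor adds $\kappa a$.
\end{itemize}

\begin{lemma}\label{lem:order}
The permutation $\varphi$ has the form $\varphi(c)=\pm c+\varphi(0)$, with a fixed sign.
\end{lemma}

\begin{proof}
Consider the order tester of $(c,c')$, and suppose that its lines are rows. By Lemma~\ref{lem:reading}, some listed square of type $c$ has a listed right neighbor of another type. The first coordinate of that neighbor's offset is at least $u-u=0$, so its type is $c+1$. Columns are treated in the same way. Thus, whenever $c'\notin\{c,c+1-a\}$,
\begin{equation}\label{eq:either}
\varphi(c+1)=\varphi(c)+1\qquad\text{or}\qquad\varphi(c'+a)=\varphi(c')+\kappa a .
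\end{equation}
If the first equation holds for every $c$, we are done. Otherwise $c\mapsto c+1$ and $c\mapsto\varphi^{-1}(\varphi(c)+1)$ are different $k$-cycles. They have the same parity, so they differ in at least three points. Each $c'$ is excluded from~\eqref{eq:either} for only two values of $c$. The second equation therefore holds for every $c'$. As $a$ generates $\Z_k$, we obtain $\varphi(c)=\kappa c+\varphi(0)$.
\end{proof}

\subsection{\bf Decoding Proof.}\label{sec:decoding}

\begin{lemma}\label{lem:decode}
A tight coloring gives a tiling by $T$. If the coloring is periodic, so is the tiling.
\end{lemma}

\begin{proof}
Consider the squares of the main color. By Lemma~\ref{lem:order}, an aligned step to the right changes the type by $\pm1$, and an aligned step upward changes it by $\pm a$. Each of the two signs is the same throughout the plane. In particular, every line passes cyclically through all types.

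\emph{Every square of type other than $c^*$ has a main slot.}
Suppose that the lines are rows, and follow the first coordinate of the offset along a row. For columns, use the second coordinate. This value lies in $[u/3,2u/3]$ at main slots and in $\{0,\pm u,\pm2u\}$ at auxiliary slots. Any other value can occur only at type $c^*$, and hence never at two consecutive squares. The value drops by at most $\sigma_0$ per step, and $2\sigma_0<u/3$. It can therefore never descend from at least $u$ to at most $2u/3$, nor from at least $u/3$ to at most $0$. By Lemma~\ref{lem:reading}(c), main slots occur both before and after every square of the row. So no auxiliary slot occurs, and the claim follows.

\emph{All neighbors are aligned.}
A square of type $p$ represents an option with $y=2n+2$. By~\eqref{eq:scale}, each of its upper neighbors has type $c^*$ or represents an option with $y\ge2n+1$. The type of such a neighbor is thus in $\{p,\,p+a,\,c^*\}$. No two of these three types differ by $\pm1$, so there cannot be two upper neighbors. The single upper neighbor is aligned, and its type is $p+a$, because $p-a$ is not in the set.

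In the same way, the right neighbors of a square of type $q$ have types in $\{q,\,q+1,\,c^*\}$. No two of these differ by $\pm a$. So there is a single right neighbor, and its type is $q+1$. Every line contains the types $p$ and $q$. It follows that consecutive lines are aligned, and that both signs above are positive.

We can now index the squares by sites, so that the square at $(s,t)$ has type $s+at$. At types other than $c^*$ the squares represent options, and by~\eqref{eq:scale} these options satisfy~\eqref{eq:ineq}. They form a solution, which is periodic if the coloring is. Lemma~\ref{lem:ineq} gives the tiling.
\end{proof}

\subsection{\bf Proving Undecidability.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:reduction} computes $S$ from $T$ and $\varepsilon$, with $\capa(S)<1+\varepsilon$. Lemma~\ref{lem:complete} gives one direction of both equivalences, and Lemmas~\ref{lem:stability} and~\ref{lem:decode} give the other. Undecidability follows from Theorem~\ref{thm:berger}.
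\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) Apply Theorem~\ref{thm:main} to an aperiodic tile set. The resulting $S$ has colorings but no periodic one. A coloring with a single nonzero period would be a coloring of a cylinder, subject to constraints of bounded range. Two disjoint bands of the cylinder, each wider than this range, would be colored identically. Repeating the part from one band to the other would give a periodic coloring.

(2) Extend a sequence $S$ of length $m$ to an infinite sequence $S'$ by repeating its last entry. Then $S$ colors the grid if and only if $\chi_{S'}(\Z^2)\le m$.

(3) A computable bound would reduce colorability to a finite search.

(4) Otherwise we could decide colorability by searching in parallel for a proof of colorability and for an uncolorable disk.
\end{proof}

Theorem~\ref{thm:threshold} is proved in Appendix~\ref{app:threshold}.

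\section{Concluding Remarks and Future Work}

A finite list of reuse distances on the square grid can simulate any set of Wang tiles. Every uncolorable instance has a finite refutation, which a SAT solver can find in principle. For colorable instances, no system of finite, mechanically checkable certificates is complete. In particular, periodic colorings are not enough, so the success of the two searches behind the value $15$ depended on that particular sequence.

Our sequences are extremely long and repeat many entries, and the proof does not cover strictly increasing sequences. Is colorability also undecidable for these, that is, for ordinary packing colorings with a prescribed finite palette? It would also be interesting to find a short sequence that forces aperiodicity, and to know whether the problem remains undecidable when the number of colors is fixed.

\appendix
\section*{Appendix}

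\section{Proof of Lemma~\ref{lem:perfect}}\label{app:perfect}

(1) A nonzero vector of $\Lambda(d)$ is either one of $\pm(d,1),\pm(-1,d)$ or has squared Euclidean length at least $2(d^2+1)$. In both cases its norm is at least $d$. The index of $\Lambda(d)$ in $V$ is $(d^2+1)/2$, which is the size of a ball. So its cosets are perfect, and so are those of its mirror image $\Lambda(-d)$.

Conversely, let $d=2m+1$, and take a perfect class containing $0$. Call its points \emph{centers}. Consider the vertices $(m+1,y)$ with $|y|\le m-1$. A center covering one of them has second coordinate of absolute value less than $d$, so its first coordinate is $d$.

Suppose that two consecutive such vertices $(m+1,y)$ and $(m+1,y+2)$ have different centers. The second coordinates of these centers are odd and differ by at least $d$. The centers must then be $(d,y-m)$ and $(d,y+2+m)$. Neither covers the vertex $(m+2,y+1)$, and any center that does is at distance less than $d$ from one of them. This is a contradiction. Hence one center covers all the vertices considered, and it is $(d,1)$ or $(d,-1)$.

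By symmetry, $0$ has such a neighboring center on each of its four sides. The points $(d,1)$ and $(1,d)$ are too close to both be centers, and the same holds for the rotations of this pair. So the four neighbors are the rotations of $(d,1)$ or the rotations of $(d,-1)$. Each neighbor has $0$ as a neighbor, and therefore makes the same choice. The class thus contains $\Lambda(d)$ or $\Lambda(-d)$, which leaves no room for further centers.

(2) If the tiling is edge to edge, both descriptions apply. Otherwise a corner of one square lies in the interior of a side of another. Say that this side lies on a horizontal line $H$. Move along $H$ in either direction. The square that ends first leaves a right-angled notch, which can only be filled by a square aligned with it. This new square extends past the square on the other side of $H$ and creates the next notch. So $H$ is bordered by two complete rows. The squares that border a complete row form another complete row, and the claim follows by induction. \qed

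\section{Proof of Theorem~\ref{thm:threshold}}\label{app:threshold}

Add~\eqref{eq:volume} over all colors of a coloring. This shows that $\capa(S)=1$, and that a box of side $\omega$ contains $O(\omega)$ gaps. Taking a limit of translates as in Lemma~\ref{lem:stability}, we obtain a coloring in which every color is perfect.

Let $Q$ be the least common multiple of the numbers $A(s_i+1)$. By Lemma~\ref{lem:perfect}, the colors of odd separation are invariant under $Q\Z^2$. Let $U_1$ be the union of the colors of even separation whose lines are rows, and let $U_2$ be the union of those whose lines are columns. Then $U_1$ is invariant under $(Q,0)$, and $U_2$ is invariant under $(0,Q)$. Their disjoint union is invariant under both vectors, and hence so is each of them.

Recolor $U_1$ by repeating its coloring on the strip $0\le y<Q$. A color of separation $d$ in $U_1$ consists of horizontal progressions with step $d$, at heights that are congruent modulo $d$. Since $d\mid Q$, the recolored class has the same form and is still valid. Recolor $U_2$ in the same way from the strip $0\le x<Q$. The resulting coloring is invariant under $Q\Z^2$. Whether such a coloring exists can be decided by a finite search. \qed

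\end{document}
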